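\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\rd}[1]{{\lfloor{#1}\rfloor}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}
\title{Uniform finite determinacy of stable limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the stable limit of a degeneration inside a family over a smooth base is determined by a jet whose order is bounded in terms of the dimension and a log canonical threshold alone. The bound is optimal for curves and surfaces.
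\end{abstract}

\maketitle

\section{Introduction}
Stable reduction, established in all dimensions by Hacon and Xu \cite{HX13}, attaches a unique stable limit to a one-parameter degeneration of canonically polarised log canonical varieties. We ask how many terms of the degeneration are needed in order to find this limit. Our answer does not involve the volume, the degrees of the equations or the number of parameters.

Throughout, $0\in C$ is the germ of a smooth curve with local parameter $t$, and $X_0$ is the special fibre of a morphism $X\to C$. We write $a_E$ for the log discrepancy of a divisor $E$. Let $1-\varepsilon_n$ be the greatest log canonical threshold less than one in dimension $n+1$, so that $\varepsilon_1=1/6$ and $\varepsilon_2=1/42$; see Definition~\ref{dfn:epsilon}. The families in the first theorem are specified in Definition~\ref{dfn:family}. Their fibres may be reducible and non-reduced, as in the family of all hypersurfaces of a given large degree.

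\begin{theorem}\label{thm:main}
Let $\cU\to T$ be a canonically polarised family of relative dimension $n$ over a smooth variety. Let $X\to C$ and $X'\to C$ be its pull-backs by two morphisms $C\to T$ which agree modulo $t^l$. Suppose that $X$ is normal and that a real number $\kappa\ge1$ satisfies
\[
a_E(X,X_0)\ge-\kappa\ord_Et
\]
for all divisors $E$ over $X$. If $l>\kappa/\varepsilon_n$, then the general fibre of $X'$ is stable and the stable limits of $X$ and $X'$ are isomorphic.
\end{theorem}

Such a number $\kappa$ exists as soon as the general fibre of $X$ is log canonical, and $\kappa=1$ is allowed exactly when $X$ is log canonical. Thus a degeneration of curves with log canonical total space has its stable limit determined modulo $t^7$, and one of surfaces modulo $t^{43}$. Neither exponent can be lowered, by Proposition~\ref{prp:optimal}. There is a version for pairs and a version for singularities.

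\begin{theorem}\label{thm:pair}
Given an integer $d\ge2$ and a DCC set $I$ of positive rational numbers, one can find $\varepsilon>0$ with the following property. Let $X\to C$ be a flat projective morphism with connected fibres from a normal variety of dimension $d$. Let $(X,B)$ be a pair with coefficients in $I$ and let $c\in I$. Let $D$ and $D'$ be the divisors of two sections of an invertible sheaf on $X$ which agree modulo $t^l$. Suppose that $B+D$ has no components in $X_0$, that $K_X+B+cD$ is ample on the general fibre and that $\kappa\ge0$ satisfies $a_E(X,B+cD+X_0)\ge-\kappa\ord_Et$ for all $E$. If $l>\kappa/\varepsilon$, then $(X,B+cD')$ has stable general fibre and has the same stable limit as $(X,B+cD)$.
\end{theorem}

\begin{theorem}\label{thm:local}
Given $d$ and $I$ as above, one can find $\varepsilon>0$ with the following property. Let $(X,B)$ be a pair of dimension $d$ with coefficients in $I$, let $c\in I$ and let $\fm$ be the ideal of a closed point $x$. Let $D$ and $D'$ be the divisors of two functions which agree modulo $\fm^l$. Suppose that the non-log-canonical locus of $(X,B+cD)$ is $\{x\}$ and that $a_E(X,B+cD)\ge-\kappa\ord_E\fm$ for all $E$. If $l>\kappa/\varepsilon$, then $(X,B+cD)$ and $(X,B+cD')$ have the same log canonical modification about $x$.
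\end{theorem}

All three rest on the following statement.

\begin{theorem}\label{thm:stability}
Given an integer $d\ge2$ and a DCC set $I$ of positive real numbers, one can find $\varepsilon>0$ with the following property. Let $(X,B)$ be a pair of dimension $d$ and let $D$ be an effective $\bR$-Cartier $\bR$-divisor. Suppose that $B$ and $D$ have coefficients in $I$ and that every component of $D$ has coefficient at most one in $B+D$. Then the log canonical modifications of $(X,B+sD)$ for $1-\varepsilon<s\le1$ all have the same exceptional prime divisors $E$, and these satisfy
\[
\varepsilon\ord_ED\le-a_E(X,B+D).
\]
\end{theorem}

Classical finite determinacy recovers the singularities of the total space from a jet whose order is governed by the Jacobian ideal \cite{El73}. That order is unbounded already for the surfaces $xy=t^m$. For plane curves, the tails of stable limits were studied by means of log surfaces in \cite{Ha00}. The closest earlier result is the $\fm$-adic semi-continuity of log canonical thresholds, due to Koll\'ar \cite{Ko08} and de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM10}. There the order of the jet is read off a divisor computing the threshold. The variation of stable limits with the coefficients is described for a fixed moduli problem in \cite{ABIP23}, \cite{MZ23}.

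For minimal log discrepancies, the analogous uniformity is the subject of conjectures by Musta\c{t}\u{a} and Nakamura \cite{MN18} on a fixed germ and by Han and Luo \cite{HL23} on a varying germ. We fall short of these conjectures, because a minimal log discrepancy need not be computed on a log canonical modification. What we settle is their counterpart for stable limits, which to our knowledge has not been recorded as a named conjecture.

The argument runs as follows. When $s$ decreases, an exceptional divisor leaves the modification only at a value where it is fibred in pairs with numerically trivial log canonical divisor. The global ACC of Hacon, McKernan and Xu \cite{HMX14} keeps this value away from one, and Theorem~\ref{thm:stability} follows. For divisors over the special fibre, a second adjunction saves one dimension and gives the optimal constant. The resulting estimate shows that the ratio of the two equations restricts to one on every component of the special fibre of the log canonical model. Inversion of adjunction then makes this model serve both equations. This last step adapts the idea of Koll\'ar in \cite{Ko08}.

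For Theorem~\ref{thm:main}, we realise $X$ and $X'$ as divisors in a family over a surface. That family may be far more singular than $X$. We use Fujino's restriction theorem to control it along the valuations which are sufficiently tangent to $X$, and only these matter.

\section{Preliminaries}
The ground field is algebraically closed of characteristic zero. We use the terminology of \cite{KM98} and \cite{Ko13}, except that $a_E(X,\Delta)$ is the log discrepancy. In a \textit{pair} $(X,\Delta)$, the variety $X$ is normal, $\Delta$ is an effective $\bR$-divisor and $K_X+\Delta$ is $\bR$-Cartier. Coefficients greater than one are permitted. A set is \textit{DCC} (resp.\ \textit{ACC}) if it contains no infinite strictly decreasing (resp.\ increasing) sequence. Germs are shrunk freely.

A flat projective morphism $(Z,\Delta)\to C$ is \textit{stable} if $(Z,\Delta+Z_0)$ is semi-log canonical (slc) and $K_Z+\Delta$ is relatively ample. Suppose that after a finite base change, a given family agrees outside the special fibre with a stable one. Then $Z_0$, together with the different of $\Delta$, is the \textit{stable limit} of the given family. It is unique up to isomorphism \cite[chapter~2]{Ko23}.

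\begin{definition}\label{dfn:family}
A \textit{canonically polarised family} of relative dimension $n\ge1$ is a flat projective morphism $\cU\to T$ with connected $S_2$ fibres of pure dimension $n$ such that
\begin{itemize}
\item
it is Gorenstein on an open subset $\cU^\circ$ whose complement has codimension at least two in every fibre, and
\item
some positive power of $\omega_{\cU^\circ/T}$ extends to a relatively ample invertible sheaf on $\cU$.
\end{itemize}
\end{definition}

These conditions are preserved by base change. If $T$ is smooth and $\cU$ is normal, then $K_\cU$ is $\bQ$-Cartier and relatively ample.

Let $(X,\Delta)$ be a pair and let $V\to X$ be a projective birational morphism from a normal variety. Take the strict transform of $\Delta$, lower to one the coefficients exceeding one and add all the exceptional prime divisors. We write $\Delta^V$ for the result. We call $V$ a \textit{model} of $(X,\Delta)$ if $(V,\Delta^V)$ is log canonical (lc). A model is \textit{nef} if $K_V+\Delta^V$ is nef over $X$. It is a \textit{log canonical modification} if this divisor is ample over $X$.

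\begin{theorem}[Odaka--Xu \cite{OX12}, Fujino--Hashizume \cite{FH23}]
Every pair has a log canonical modification.
\end{theorem}

\begin{lemma}\label{lem:model}
Let $\pi\colon Y\to X$ be a log canonical modification of $(X,\Delta)$.
\begin{enumerate}
\item\label{itm:nef}
Every nef model $V$ admits a morphism $\mu\colon V\to Y$ over $X$ such that $K_V+\Delta^V=\mu^*(K_Y+\Delta^Y)$. In particular, $\pi$ is unique and is an isomorphism over the locus where $(X,\Delta)$ is lc.
\item\label{itm:negative}
The $\bR$-divisor $N=\pi^*(K_X+\Delta)-(K_Y+\Delta^Y)$ is effective and its support contains the exceptional locus. In particular, $a_E(X,\Delta)\le0$ for every $\pi$-exceptional prime divisor $E$.
\item\label{itm:mmp}
Suppose that $X$ is quasi-projective and that $V$ is a model with $(V,\Delta^V)$ $\bQ$-factorial dlt. Then the $(K_V+\Delta^V)$-MMP over $X$ with scaling of an ample divisor ends with a nef model.
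\end{enumerate}
\end{lemma}

\begin{proof}
Take a common log resolution $p\colon W\to V$, $q\colon W\to Y$. We have
\[
K_W+\Delta^W=p^*(K_V+\Delta^V)+P=q^*(K_Y+\Delta^Y)+Q,
\]
where $P$ and $Q$ are effective and are exceptional over $V$ and $Y$ respectively. The negativity lemma for $p$ gives $P\le Q$, and that for $q$ gives $Q\le P$. Hence the two pull-backs coincide, and the ampleness on $Y$ yields $\mu$.

In the second item, $-N$ is $\pi$-ample and $\pi_*N$ is effective. Thus $N$ is effective and it is negative on every contracted curve. The coefficient of $E$ in $N$ is $-a_E(X,\Delta)$.

In the third item, every divisor on $V$ exceptional over $Y$ has coefficient one in $\Delta^V$. Therefore $(Y,\Delta^Y)$ is a weak lc model of $(V,\Delta^V)$ over $X$ in the sense of \cite{Bi12}. The existence of such a model implies the termination \cite[corollary~3.7, theorem~4.1]{Bi12}.
\end{proof}

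We quote three more results.

\begin{theorem}[Kawakita \cite{Ka07}]\label{thm:inversion}
Let $(Y,\Sigma+\Delta)$ be a pair in which $\Sigma$ is reduced and the $\bQ$-divisor $\Delta$ has no components in $\Sigma$. It is lc about $\Sigma$ if and only if $(\Sigma^\nu,\Diff_{\Sigma^\nu}\Delta)$ is lc, where $\Sigma^\nu$ is the normalisation.
\end{theorem}

The \textit{non-lc ideal} $\sJ(X,\Delta)$ of a pair is the sheaf of the regular functions $\varphi$ such that $\ord_E\varphi>-a_E(X,\Delta)$ whenever $a_E(X,\Delta)<0$. Its zero set is the locus where the pair is not lc.

\begin{theorem}[Fujino \cite{Fu10}]\label{thm:restriction}
Let $(U,X+B)$ be a pair in which $X$ is a normal prime divisor not appearing in $B$. Then $\sJ(U,X+B)\sO_X=\sJ(X,\Diff_XB)$.
\end{theorem}

\begin{theorem}[Hacon--Xu {\cite[theorem~1.1]{HX13}}]\label{thm:HX}
Let $(W,\Theta)$ be a dlt pair with rational coefficients which is projective over a normal quasi-projective variety $S$. Suppose that it has a good minimal model over an open subset of $S$ which meets the image of every lc centre. Then it has a good minimal model over $S$.
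\end{theorem}

\section{Numerically trivial thresholds}
This section defines the constants, following \cite{MP04} and \cite{HMX14}. Fix a DCC set $I$ of positive real numbers. The set $I_+$ of the finite sums of elements of $I\cup\{1\}$, zero included, is again DCC.

Let $\Gamma$ and $H$ be $\bR$-divisors on a normal variety $F$. We call the triple $(F,\Gamma,H)$ \textit{admissible} if the coefficients in $\Gamma$ and $H$ of each prime divisor can be written as
\begin{equation}\label{eqn:form}
\Bigl(\frac{m-1+p}{m},\ \frac{q}{m}\Bigr)
\end{equation}
with a positive integer $m$ and $p,q\in I_+$. Let $\cT_n(I)$ be the set of the numbers $0<s<1$ for which there is an admissible triple such that $F$ is projective of dimension at most $n$, $H\neq0$, $(F,\Gamma+sH)$ is lc and $K_F+\Gamma+sH\equiv0$. For $n\ge1$ it contains $1/2$, as one sees from four points on $\bP^1$.

\begin{lemma}\label{lem:acc}
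The set $\cT_n(I)$ is ACC.
\end{lemma}

\begin{proof}
Assume that it contains a strictly increasing sequence $s_i$, given by triples $(F_i,\Gamma_i,H_i)$. The coefficients in $\Gamma_i+s_iH_i$ have the form $1-(1-w)/m$ with $w=p+qs_i\le1$, so they form a DCC set. The global ACC \cite[theorem~1.5]{HMX14} says that for projective lc pairs of bounded dimension with numerically trivial log canonical divisor, only finitely many elements of a given DCC set occur as coefficients.

Choose a component of $H_i$, with data $m_i$, $p_i$ and $q_i>0$. Along a subsequence, none of the three decreases. Then $w_i=p_i+q_is_i$ increases strictly and hence stays less than one. So $1-(1-w_i)/m_i$ increases strictly, contrary to the finiteness.
\end{proof}

\begin{definition}\label{dfn:epsilon}
We define $1-\varepsilon_n(I)$ to be the maximum of $\cT_n(I)$ and put $\varepsilon_n=\varepsilon_n(\{1\})$. Thus $0<\varepsilon_n(I)\le1/2$.
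\end{definition}

By \cite[proposition~11.5]{HMX14}, $1-\varepsilon_n$ is the greatest log canonical threshold less than one of an integral divisor in dimension $n+1$. One has $\varepsilon_1=1/6$ and $\varepsilon_2=1/42$ \cite[section~5]{Ko94}. Our proofs use only Definition~\ref{dfn:epsilon}.

\begin{lemma}\label{lem:adjunction}
Let $(F,\Gamma,H)$ be an admissible triple such that $F$ is $\bQ$-factorial and $(F,\Gamma+sH)$ is lc for some $s>0$. Let $S$ be a component of $\rd\Gamma$. Then $(S^\nu,\Diff_{S^\nu}(\Gamma-S),H|_{S^\nu})$ is admissible.
\end{lemma}

\begin{proof}
We work at a point of codimension one in $S$. If $(F,S)$ is not plt there, then no other component of $\Gamma+H$ passes through the point and the coefficients are $(1,0)$. Otherwise there is a positive integer $m$ such that $\Diff_S0$ has coefficient $1-1/m$ and every other prime divisor $P_j$ restricts to $S$ with multiplicity $k_j/m$ for an integer $k_j\ge0$ \cite[section~3.3]{Ko13}. Let $(g_j,h_j)$ be the coefficients of $P_j$, with data $m_j,p_j,q_j$. The new coefficients are
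\[
\Bigl(\frac{m-1+\sum_jk_jg_j}{m},\ \frac{\sum_jk_jh_j}{m}\Bigr),
\]
and log canonicity gives $\sum_jk_j(g_j+sh_j)\le1$.

Let $k$ be the sum of $k_j$ over the indices with $m_j\ge2$. These indices have $g_j\ge1/2$. If $k\ge2$, then the new coefficients are $(1,0)$. If $k=1$, contributed by $j_0$, then they have the form \eqref{eqn:form} with denominator $mm_{j_0}$. If $k=0$, then they have this form with denominator $m$.
\end{proof}

\section{Variation of log canonical modifications}
Here we prove Theorem~\ref{thm:stability} in the following more precise form.

\begin{theorem}\label{thm:estimate}
Let $(X,B)$ and $D$ be as in Theorem~\textup{\ref{thm:stability}}, where the coefficients may be taken from $I_+$.
\begin{enumerate}
\item\label{itm:general}
The conclusion of Theorem~\textup{\ref{thm:stability}} holds with $\varepsilon=\varepsilon_{d-1}(I)$.
\item\label{itm:sharp}
Suppose that $d\ge3$. Let $E$ be an exceptional prime divisor on the log canonical modification of $(X,B+D)$ whose centre lies in an effective Cartier divisor $G\le B$. Then $\varepsilon_{d-2}(I)\ord_ED\le-a_E(X,B+D)$.
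\end{enumerate}
\end{theorem}

The statement is local, so we assume that $X$ is affine. For $0\le s\le1$, let $Y_s$ be the log canonical modification of $(X,B+sD)$. On a normal variety $V$ projective and birational over $X$, we write $\Theta_s=(B+sD)^V$. The assumption on the coefficients in $B+D$ implies that $\Theta_s=\Theta_0+sD_V$, where $D_V$ is the strict transform.

\begin{lemma}\label{lem:interval}
Fix $s_0\in[0,1]$ and one of its sides in $[0,1]$. There are a number $s'\neq s_0$ on that side and a $\bQ$-factorial variety $V$ which is a nef model of $(X,B+sD)$ for every $s$ in the closed interval between $s_0$ and $s'$. Moreover $(V,\Theta_{s'})$ is dlt.
\end{lemma}

\begin{proof}
Starting from a log resolution of $(X,B+D)$, run the MMP for $\Theta_{s_0}$ as in Lemma~\ref{lem:model}(\ref{itm:mmp}). It ends with a nef model $V_0$. Take $s_1$ on the given side so close to $s_0$ that the finitely many steps are also negative for $K+\Theta_{s_1}$. Then $(V_0,\Theta_{s_1})$ is dlt.

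By Lemma~\ref{lem:model}(\ref{itm:nef}), $K_{V_0}+\Theta_{s_0}=\mu^*A$ for a morphism $\mu\colon V_0\to Y_{s_0}$ and an $\bR$-divisor $A$ ample over $X$. Write $A$ as a combination of ample Cartier divisors with coefficients at least $\rho>0$. Choose $0<\lambda<1$ such that $(1-\lambda)\rho>2d\lambda$ and put $s'=s_0+\lambda(s_1-s_0)$. Then
\[
K_{V_0}+\Theta_{s'}=(1-\lambda)\mu^*A+\lambda(K_{V_0}+\Theta_{s_1}).
\]
An extremal ray over $X$ which is negative for the left-hand side is negative for $K_{V_0}+\Theta_{s_1}$. By the bound on the length of extremal rays, it is spanned by a curve on which the latter divisor has degree at least $-2d$. The choice of $\lambda$ forces $\mu$ to contract this curve.

The same argument applies after each step. Hence the MMP for $\Theta_{s'}$ from $V_0$ takes place over $Y_{s_0}$ and keeps the pair with $\Theta_{s_1}$ dlt. When run with scaling of an ample divisor, it ends with a variety $V$ which is a nef model for both $s_0$ and $s'$. By convexity, $V$ is a nef model for all the values between them.
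\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:estimate}}]
Fix a divisor $E$ exceptional over $X$ and let $J$ be the set of $s\in[0,1]$ such that $E$ is a divisor on $Y_s$. Suppose that $J$ is not empty. If $V$ is a nef model for $s$, then by Lemma~\ref{lem:model}(\ref{itm:nef}), $s\in J$ if and only if $E$ is a divisor on $V$ and $(K_V+\Theta_s)|_E$ is big over the centre of $E$ in $X$. Bigness is an open condition, so Lemma~\ref{lem:interval} shows that $J$ is open in $[0,1]$.

Let $s_0\notin J$ be a point in the closure of $J$. Take $V$ as in Lemma~\ref{lem:interval} for a side from which $J$ approaches $s_0$, and take $s\in J$ in the corresponding interval. Then $E$ is a divisor on $V$. It is normal because it has coefficient one in a dlt pair, and it is contracted by $\mu\colon V\to Y_{s_0}$. Let $F$ be a component of the general fibre of $E\to\mu(E)$. It is a normal projective variety with $1\le\dim F\le d-1$. Adjunction gives
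\[
(K_V+\Theta_0)|_F=K_F+\Gamma,\qquad D_V|_F=H,
\]
and the triple $(F,\Gamma,H)$ is admissible by Lemma~\ref{lem:adjunction}. The pair $(F,\Gamma+s_0H)$ is lc and $K_F+\Gamma+s_0H\equiv0$. Since $E$ is mapped birationally onto its image in $Y_s$, the divisor
\[
(K_V+\Theta_s)|_F\equiv(s-s_0)H
\]
is big. As $H$ is effective, we conclude that $s>s_0$ and that $H$ is big.

Thus $J$ approaches a point of its complement only from above, which means that $J$ is $[0,1]$ or an interval $(s_0,1]$. Put $s_0=0$ in the former case. We have shown that $s_0$ is zero or belongs to $\cT_{d-1}(I)$. In particular, $J$ contains $(1-\varepsilon_{d-1}(I),1]$. For every $s\in J$, Lemma~\ref{lem:model}(\ref{itm:negative}) gives
\[
a_E(X,B+D)+(1-s)\ord_ED=a_E(X,B+sD)\le0.
\]
Hence $(1-s_0)\ord_ED\le-a_E(X,B+D)$, and the first item follows.

For the second item, it remains to prove that $s_0\in\cT_{d-2}(I)$ if $s_0>0$. This is clear unless $F=E$, in which case $E$ is mapped to a point $x\in G$. The support of the pull-back of $G$ to $V$ lies in $\rd{\Theta_0}$. It contains the fibre over $x$, and this fibre is connected and meets the strict transform of $G$. Therefore $E$ meets another component of $\rd{\Theta_0}$. Since $s_0<s'$, the $\bQ$-factorial pair $(V,\Theta_{s_0})$ is dlt. It follows that $(F,\Gamma+s_0H)$ is dlt and that $\rd\Gamma$ has a component $S$.

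Replace $F$ by a small $\bQ$-factorialisation and run the MMP with scaling for $K_F+\Gamma-S+s_0H\equiv-S$. It ends with a Mori fibre space $F'\to Z$ \cite[corollary~1.3.3]{BCHM10}. Each step is positive on $S$, so $S$ is not contracted. Each step is trivial for $K_F+\Gamma+s_0H$, so the push-forward $(F',\Gamma'+s_0H')$ is lc with numerically trivial log canonical divisor. The divisor $H'$ is big. If $\dim Z>0$, then the general fibre of $F'\to Z$ shows that $s_0\in\cT_{d-2}(I)$. If $Z$ is a point, then $H'$ is ample. It restricts to a non-zero divisor on the strict transform of $S$, which has dimension $d-2\ge1$, and Lemma~\ref{lem:adjunction} again yields $s_0\in\cT_{d-2}(I)$.
\end{proof}

\section{Comparison of two boundaries}
We say that a rational function $h$ is \textit{trivial on} a reduced divisor $\Sigma$ if $\ord_E(h-1)>0$ for every component $E$ of $\Sigma$. Then $\dv h$ has no components in $\Sigma$. The next lemma is a variant of the argument in \cite{Ko08}.

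\begin{lemma}\label{lem:trivial}
Let $(Y,\Sigma+\Delta)$ be an lc pair with rational coefficients in which $\Sigma$ is reduced. Let $h$ be trivial on $\Sigma$ and let $c$ be a rational number such that $\Delta'=\Delta+c\dv h$ is effective. Then $\Delta$ and $\Delta'$ have the same different on $\Sigma^\nu$, and $(Y,\Sigma+\Delta')$ is lc about $\Sigma$.
\end{lemma}

\begin{proof}
The difference of the two differents is $c\dv(h|_{\Sigma^\nu})$, and $h|_{\Sigma^\nu}=1$. Apply Theorem~\ref{thm:inversion}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:local}}]
Put $\varepsilon=\varepsilon_{d-1}(I)\min I$. Let $\pi\colon Y\to X$ be the log canonical modification of $(X,B+cD)$. It is an isomorphism outside $x$ but not at $x$. The coefficients in $B+cD$ are at most one, so the divisor $N$ in Lemma~\ref{lem:model}(\ref{itm:negative}) is exceptional. Hence $\pi^{-1}(x)$ is the support of the reduced exceptional divisor $\Sigma$.

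Let $f$ and $f'$ be the two functions. For every component $E$ of $\Sigma$, Theorem~\ref{thm:estimate}(\ref{itm:general}) applied to $cD$ gives
\[
\ord_Ef\le\frac{\kappa}{\varepsilon}\ord_E\fm<l\ord_E\fm\le\ord_E(f'-f).
\]
Thus $h=f'/f$ is trivial on $\Sigma$, and the strict transforms satisfy $D'_Y=D_Y+\dv h$. By Lemma~\ref{lem:trivial}, $(Y,\Sigma+B_Y+cD'_Y)$ is lc about $\pi^{-1}(x)$. Its log canonical divisor is $\bQ$-linearly equivalent to $K_Y+\Sigma+B_Y+cD_Y$ and is therefore $\pi$-ample.
\end{proof}

For stable limits, we have to pass from a modification to a model which is ample over the base.

\begin{proposition}\label{prp:compare}
Let $S$ be a smooth quasi-projective variety and let $t$ be a function which defines a non-empty smooth divisor on it. Let $Z\to S$ be a surjective projective morphism with connected fibres from a normal variety and let $\Sigma$ be the support of $\dv_Zt$. Let $(Z,\Sigma+\Delta)$ be an lc pair with rational coefficients such that $K_Z+\Sigma+\Delta$ is ample over $(t\neq0)$. Let $\Delta'=\Delta+c\dv h$ be effective, where $c\in\bQ$ and $h$ is trivial on $\Sigma$.

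Then there are a cover $\tilde S=(\tau^e=t)$ of $S$ and a normal variety $Y$ projective over $\tilde S$, equal to $Z\times_S\tilde S$ over $(\tau\neq0)$, with the following properties. We write $\Delta_Y$ and $\Delta'_Y$ for the closures of the pull-backs of $\Delta$ and $\Delta'$ over $(\tau\neq0)$.
\begin{enumerate}
\item
The divisor $Y_0=\dv_Y\tau$ is reduced and $h$ is trivial on it.
\item
Both $K_Y+\Delta_Y$ and $K_Y+\Delta'_Y$ are ample over $\tilde S$.
\item
Both $(Y,Y_0+\Delta_Y)$ and $(Y,Y_0+\Delta'_Y)$ are lc about $Y_0$, and they have the same different on $Y_0^\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a crepant $\bQ$-factorial dlt modification $(W,\Theta)$ of $(Z,\Sigma+\Delta)$. All components of $\dv_Wt$ lie in $\rd\Theta$. For a small rational number $\delta>0$, the pair $(W,\Theta-\delta\dv_Wt)$ is dlt and has no lc centres in $(t=0)$. Its log canonical divisor is semi-ample over $(t\neq0)$. By Theorem~\ref{thm:HX}, it has a good minimal model over $S$. Since $\dv_Wt$ is principal, $(Z,\Sigma+\Delta)$ has a log canonical model $Z^c$ over $S$.

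The map $Z\dashrightarrow Z^c$ extracts no divisors and is an isomorphism over $(t\neq0)$. Hence the push-forward $\Sigma^c$ of $\Sigma$ is the support of $\dv t$ on $Z^c$, and $h$ is trivial on $\Sigma^c$.

Let $e$ be a common multiple of the coefficients in $\dv t$ on $Z^c$ and let $Y$ be the normalisation of $Z^c\times_S\tilde S$. Then $Y_0$ is reduced by Abhyankar's lemma, and $h$ is trivial on it. The finite morphism $Y\to Z^c$ is \'etale outside $\Sigma^c$, so $K_Y+Y_0+\Delta_Y$ is the pull-back of the log canonical divisor on $Z^c$. Hence it is ample over $\tilde S$, and $(Y,Y_0+\Delta_Y)$ is lc \cite[proposition~5.20]{KM98}. As $\Delta'_Y=\Delta_Y+c\dv_Yh$, the rest follows from Lemma~\ref{lem:trivial}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:pair}}]
Put $\varepsilon=\varepsilon_{d-1}(I)\min I$ again. By assumption, $(X,B+cD)$ is lc outside $X_0$. Hence the log canonical modification $Z\to X$ of $(X,B+cD+X_0)$ is an isomorphism outside $X_0$. Its boundary is $\Sigma+B_Z+cD_Z$, where $\Sigma$ is the support of $\dv_Zt$.

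Let $f$ and $f'$ be the two sections and let $E$ be a component of $\Sigma$. If $E$ is exceptional, then Theorem~\ref{thm:estimate}(\ref{itm:general}) for $B+X_0$ and $cD$ gives $\ord_ED\le(\kappa/\varepsilon)\ord_Et$. Otherwise $\ord_ED=0$. In both cases $\ord_ED<l\ord_Et$, so $h=f'/f$ is trivial on $\Sigma$. Proposition~\ref{prp:compare} with $S=C$ now provides stable families for $(X,B+cD)$ and $(X,B+cD')$ whose special fibres and differents coincide.
\end{proof}

\section{Families over a smooth base}
In this section we prove Theorem~\ref{thm:main} and keep its notation. First we explain how to recover the stable limit of a divisor from that of the ambient pair.

\begin{lemma}\label{lem:divisor}
Let $(Y,Y_0+D)$ be an lc pair in which $Y_0$ is a Cartier divisor and $D$ is a reduced divisor. Suppose that $D$ is Cartier and $S_2$ outside $Y_0$. Let $D_0$ be the scheme-theoretic intersection of $D$ and $Y_0$. Then $D_0$ is reduced, and $Y$ and $Y_0$ are smooth at its generic points. Moreover $K_D=(K_Y+D)|_D$ and $(D,D_0)$ is slc.
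\end{lemma}

\begin{proof}
No lc centre of $(Y,D)$ lies in $Y_0$. By \cite[theorem~7.20]{Ko13}, both $\sO_Y$ and $\sO_Y(-D)$ therefore have depth at least $\min\{3,\dim\sO_{Y,y}\}$ at every point $y\in Y_0$. Hence $D$ is $S_2$ along $Y_0$ as well, and $D_0$ is $S_1$.

At a point of codimension two in $Y$, the reduced part of an lc boundary is smooth or nodal \cite[theorem~2.31]{Ko13}. At a generic point of $D_0$, the two branches of the node are $D$ and $Y_0$. So $D_0$ is reduced there and $Y_0$ is smooth there. Since $Y_0$ is Cartier, $Y$ is also smooth there. In particular, $D_0$ is reduced everywhere.

We have seen that $D$ is Cartier, and smooth or nodal, at all its points of codimension one. Thus $D$ is demi-normal and adjunction holds without a correction term. The log canonicity of $(Y,Y_0+D)$ then implies that $(D,D_0)$ is slc.
\end{proof}

We join the two degenerations in a family over a surface. Let $\gamma,\gamma'\colon C\to T$ be the given morphisms. After shrinking $T$, take an \'etale morphism $\phi\colon T\to\bA^m$ and write $\phi\gamma'=\phi\gamma+t^lg$ with $g\in\sO_C^m$. Let $u$ be the coordinate of $\bA^1$, and let $S$ be the fibre product of $T$ with the morphism
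\[
\phi\gamma+ug\colon C\times\bA^1\to\bA^m.
\]
We regard $S$ as a germ at the point $(0,0,\gamma(0))$. It is a smooth surface with coordinates $t,u$. The curves $(u=0)$ and $(u=t^l)$ in $S$ are copies of $C$, and they are mapped to $T$ by $\gamma$ and $\gamma'$ respectively.

Put $U=\cU\times_TS$. Then $X$ and $X'$ are the Cartier divisors on $U$ given by $u$ and $u-t^l$. Since $X$ is normal, $U$ is normal along $X$. As $U\to S$ is flat and proper with connected fibres, we may assume that $U$ is a normal variety. The divisor $K_U$ is $\bQ$-Cartier and ample over $S$. Put $G=\dv_Ut$, which does not contain $X$. We also put $r=\rd\kappa+1$. From $\kappa\ge1$ and $\varepsilon_n\le1/2$, we obtain
\begin{equation}\label{eqn:r}
\kappa<r\le\kappa/\varepsilon_n<l.
\end{equation}
Let $S'$ be the germ at the origin of the smooth surface $(u=t^rv)$ in $S\times\bA^1$, which has coordinates $t,v$. The curves $(u=0)$ and $(u=t^l)$ lift to the curves $(v=0)$ and $(v=t^{l-r})$ through the origin. The open subset $(t\neq0)$ of $S'$ is identified with an open subset of $S$.

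\begin{lemma}\label{lem:tangent}
\begin{enumerate}
\item\label{itm:tangent}
If a divisor $E$ over $U$ satisfies $\ord_Eu>r\ord_Et$, then $a_E(U,X+G)\ge-\kappa\ord_Et$.
\item\label{itm:lc}
After shrinking $S'$, the pair $(U,X)$ is lc over the open subset $(t\neq0)$ of $S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a real number $0\le b<r-\kappa$. Every divisor $F$ over $X$ satisfies $a_F(X,(1+b)X_0)\ge-(\kappa+b)\ord_Ft$. If the left-hand side is negative, then $\ord_Ft>0$ and the left-hand side is greater than $-r\ord_Ft$. This means that $t^r\in\sJ(X,(1+b)X_0)$. Since $X$ is a normal Cartier divisor, the different of $(1+b)G$ on $X$ is $(1+b)X_0$. By Theorem~\ref{thm:restriction}, about each point of $X$ there is a function
\[
\varphi=t^r+u\psi\in\sJ(U,X+(1+b)G)
\]
with $\psi$ regular.

In the first item, the centre of $E$ lies in $X$ and $\ord_E\varphi=r\ord_Et$. The definition of the non-lc ideal gives $a_E(U,X+(1+b)G)\ge-r\ord_Et$, that is, $a_E(U,X+G)\ge-(r-b)\ord_Et$. Let $b$ tend to $r-\kappa$.

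On $U\times_SS'$ we have $\varphi=t^r(1+v\psi)$, and $1+v\psi$ is a unit along the fibre over the origin. Hence this fibre has a neighbourhood on which the non-lc ideal is trivial outside $(t=0)$. The second item follows from properness.
\end{proof}

\begin{proposition}\label{prp:model}
There is a normal variety $Z$ projective over $S'$ and equal to $U$ over $(t\neq0)$ with the following properties. Let $\Sigma$ be the support of $\dv_Zt$ and let $X_Z$ be the strict transform of $X$. Then $(Z,\Sigma+X_Z)$ is lc and
\[
\ord_Eu\le\frac{\kappa}{\varepsilon_n}\ord_Et
\]
for every component $E$ of $\Sigma$.
\end{proposition}

\begin{proof}
Let $V\to U$ be the log canonical modification of $(U,X+G)$, with boundary $\Theta$. We first check the inequality for a component $E$ of $\dv_Vt$. By \eqref{eqn:r}, we may assume that $\ord_Eu>r\ord_Et$. Then the centre of $E$ lies in $X\cap G$, so $E$ is exceptional. Apply Theorem~\ref{thm:estimate}(\ref{itm:sharp}) with $d=n+2$, $I=\{1\}$, $B=G$ and $D=X$. Together with Lemma~\ref{lem:tangent}(\ref{itm:tangent}), it gives
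\[
\varepsilon_n\ord_Eu\le-a_E(U,X+G)\le\kappa\ord_Et.
\]

Let $\bar V\to V$ be the normalised graph of $v=u/t^r\colon V\dashrightarrow\bP^1$ and let $E$ be an exceptional prime divisor of this morphism. The fibres have dimension at most one. Hence the centre of $E$ in $V$ has codimension two, and $v$ is non-constant on $E$. In particular, $\ord_Eu=r\ord_Et$. The function $v$ is indeterminate at the generic point $\xi$ of the centre, so $t$ vanishes at $\xi$, and both the zeros and the poles of $v$ pass through $\xi$. These divisors are supported in $\rd\Theta$. An lc surface germ whose boundary has two reduced branches is a cyclic quotient singularity with its toric boundary \cite[theorem~4.15]{KM98}. Thus $(V,\Theta)$ is toroidal at $\xi$, and $v$ is a unit times a monomial there. It follows that $E$ is a toric divisor, and so $a_E(V,\Theta)=0$.

Therefore the crepant boundary on $\bar V$ is the sum of the strict transform of $\Theta$ and all the exceptional divisors. The open subset $(v\neq\infty)$ of $\bar V$ is projective over the surface $(u=t^rv)$. Let $Z$ be its part over $S'$. By Lemmas~\ref{lem:tangent}(\ref{itm:lc}) and~\ref{lem:model}(\ref{itm:nef}), $Z$ equals $U$ over $(t\neq0)$. Hence the crepant boundary on $Z$ is exactly $\Sigma+X_Z$. Each component of $\Sigma$ either comes from $V$ or has $\ord_Eu=r\ord_Et$, so it satisfies the inequality.
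\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Take $Z$ as in Proposition~\ref{prp:model}. Since $l>\kappa/\varepsilon_n$, the function
\[
h=\frac{u-t^l}{u}=1-\frac{t^l}{u}
\]
is trivial on $\Sigma$. Hence $X_Z+\dv h$ is the strict transform of $X'$ and is effective. The morphism $Z\to S'$ has connected fibres because its general fibre is connected and $S'$ is normal. The divisor $K_Z+\Sigma+X_Z$ is ample over $(t\neq0)$.

Apply Proposition~\ref{prp:compare} with $\Delta=X_Z$ and $c=1$. We obtain $Y\to\tilde S'$ and divisors $D$ and $D'=D+\dv h$ on $Y$. After shrinking $S'$, both $(Y,Y_0+D)$ and $(Y,Y_0+D')$ are lc. In particular, $D$ and $D'$ are reduced. They are flat and projective over the curves $(v=0)$ and $(v=t^{l-r})$ in $\tilde S'$, each of which is a copy of the cover $\tilde C=(\tau^e=t)$ of $C$. Outside $Y_0$, they equal $X\times_C\tilde C$ and $X'\times_C\tilde C$. So they are Cartier there, and they are $S_2$ there by Definition~\ref{dfn:family}.

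By Lemma~\ref{lem:divisor}, $D\to\tilde C$ and $D'\to\tilde C$ are stable families. Thus the general fibre of $X'$ is stable, and the two stable limits are the reduced closed subschemes $D_0$ and $D'_0$ of $Y_0$. At a generic point of either of them, $Y$ and $Y_0$ are smooth and
\[
D'|_{Y_0}-D|_{Y_0}=\dv(h|_{Y_0})=0.
\]
Hence $D_0$ and $D'_0$ have the same components. Being reduced, they are equal.
\end{proof}

\section{Optimality}
We finish with a lower bound, based on the familiar singularity attached to Sylvester's sequence \cite{Ko08}. Put $b_0=2$ and $b_{i+1}=b_0\cdots b_i+1$. For $n\ge1$, put $P=b_0\cdots b_n$, so that $\sum_{i=0}^nP/b_i=P-1$. We have $P=6=1/\varepsilon_1$ for $n=1$ and $P=42=1/\varepsilon_2$ for $n=2$.

\begin{proposition}\label{prp:optimal}
Let $\kappa$ be a positive integer. There are degenerations of hypersurfaces in $\bP^{n+1}$ which agree modulo $t^{P\kappa}$, which satisfy the assumptions on $X$ in Theorem~\textup{\ref{thm:main}} with this $\kappa$, and whose stable limits are not isomorphic.
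\end{proposition}

\begin{proof}
Give the affine coordinates $x_0,\ldots,x_n$ of $\bP^{n+1}$ the weights $P/b_0,\ldots,P/b_n$ and give $t$ the weight one. For a constant $\lambda$ with $4+27\lambda^2\neq0$, the polynomial
\[
g_\lambda=x_0^{b_0}+\cdots+x_n^{b_n}+t^{2P/3}x_1+\lambda t^P
\]
is weighted homogeneous of degree $P$. Both $g_\lambda$ and its restriction to $(t=0)$ have an isolated critical point. Let $p(x_0,\ldots,x_n)$ be a general polynomial of large degree whose terms have weight greater than $P$. Let $X\subset\bP^{n+1}\times\bA^1$ be the closure of $(g_\lambda+p=0)$, considered over the germ $0\in\bA^1$. By Bertini's theorem, $X_0$ is smooth outside the origin.

Let $\pi\colon Y\to X$ be the weighted blow-up at the origin. Its exceptional divisor is $E=\Proj R_\lambda$, where $R_\lambda$ is the quotient of the graded polynomial ring by $g_\lambda$. The fibre $Y_0$ is the reduced sum of $E$ and the strict transform of $X_0$. The pair $(Y,Y_0)$ is locally a finite quotient of a normal crossing pair, so it is lc. Adjunction gives $K_Y=\pi^*K_X-E$, which is ample when the degree is large. Hence $Y_0$ is the stable limit.

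The component $E$, together with the double locus $(t=0)$ on it, determines $R_\lambda$ as the section ring of that divisor. A graded isomorphism $R_\lambda\simeq R_{\lambda'}$ comes from a substitution $t\mapsto ct$, $x_i\mapsto c_ix_i+q_i(x_{i+1},\ldots,x_n,t)$ taking one equation to a multiple of the other. Comparing the coefficients of $x_i^{b_i-1}$ for $i=0,\ldots,n$ in turn, we find that all $q_i$ vanish. The coefficients of $x_1^3$, $t^{2P/3}x_1$ and $t^P$ then give $\lambda'=\pm\lambda$. Since $Y_0$ has only two components, infinitely many stable limits occur as $\lambda$ varies.

Now substitute $t^\kappa$ for $t$. The degenerations agree modulo $t^{P\kappa}$ and keep their stable limits. The new total space $\tilde X$ has an isolated hypersurface singularity and is normal. The base change $\tilde\pi\colon\tilde Y\to\tilde X$ of $\pi$ is such that $(\tilde Y,\tilde Y_0)$ is lc and
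\[
K_{\tilde Y}+\tilde Y_0+\kappa\tilde E=\tilde\pi^*(K_{\tilde X}+\tilde X_0),
\]
where $\tilde E$ is the component of $\tilde Y_0$ over $E$. Hence $a_F(\tilde X,\tilde X_0)\ge-\kappa\ord_F\tilde E\ge-\kappa\ord_Ft$ for all divisors $F$ over $\tilde X$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABIP23}
K. Ascher, D. Bejleri, G. Inchiostro and Z. Patakfalvi. Wall crossing for moduli of stable log pairs. Ann.\ of Math.\ (2) \textbf{198} (2023), 825--866.
\bibitem{Bi12}
C. Birkar. Existence of log canonical flips and a special LMMP. Publ.\ Math.\ Inst.\ Hautes \'Etudes Sci.\ \textbf{115} (2012), 325--368.
\bibitem{BCHM10}
C. Birkar, P. Cascini, C. D. Hacon and J. McKernan. Existence of minimal models for varieties of log general type. J. Amer.\ Math.\ Soc.\ \textbf{23} (2010), 405--468.
\bibitem{dFEM10}
T. de Fernex, L. Ein and M. Musta\c{t}\u{a}. Shokurov's ACC conjecture for log canonical thresholds on smooth varieties. Duke Math.\ J. \textbf{152} (2010), 93--114.
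\bibitem{El73}
R. Elkik. Solutions d'\'equations \`a coefficients dans un anneau hens\'elien. Ann.\ Sci.\ \'Ecole Norm.\ Sup.\ (4) \textbf{6} (1973), 553--603.
\bibitem{Fu10}
O. Fujino. Theory of non-lc ideal sheaves: basic properties. Kyoto J. Math.\ \textbf{50} (2010), 225--245.
\bibitem{FH23}
O. Fujino and K. Hashizume. Existence of log canonical modifications and its applications. Eur.\ J. Math.\ \textbf{9} (2023), article 13.
\bibitem{HMX14}
C. D. Hacon, J. McKernan and C. Xu. ACC for log canonical thresholds. Ann.\ of Math.\ (2) \textbf{180} (2014), 523--571.
\bibitem{HX13}
C. D. Hacon and C. Xu. Existence of log canonical closures. Invent.\ Math.\ \textbf{192} (2013), 161--195.
\bibitem{HL23}
J. Han and Y. Luo. On boundedness of divisors computing minimal log discrepancies for surfaces. J. Inst.\ Math.\ Jussieu \textbf{22} (2023), 2907--2930.
\bibitem{Ha00}
B. Hassett. Local stable reduction of plane curve singularities. J. Reine Angew.\ Math.\ \textbf{520} (2000), 169--194.
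\bibitem{Ka07}
M. Kawakita. Inversion of adjunction on log canonicity. Invent.\ Math.\ \textbf{167} (2007), 129--133.
\bibitem{Ko94}
J. Koll\'ar. Log surfaces of general type; some remarks. Contemp.\ Math.\ \textbf{162} (1994), 261--275.
\bibitem{Ko08}
J. Koll\'ar. Which powers of holomorphic functions are integrable? arXiv:0805.0756.
\bibitem{Ko13}
J. Koll\'ar. \textit{Singularities of the minimal model program}. Cambridge Tracts in Mathematics \textbf{200}, Cambridge University Press, 2013.
\bibitem{Ko23}
J. Koll\'ar. \textit{Families of varieties of general type}. Cambridge Tracts in Mathematics \textbf{231}, Cambridge University Press, 2023.
\bibitem{KM98}
J. Koll\'ar and S. Mori. \textit{Birational geometry of algebraic varieties}. Cambridge Tracts in Mathematics \textbf{134}, Cambridge University Press, 1998.
\bibitem{MP04}
J. McKernan and Yu.\ Prokhorov. Threefold thresholds. Manuscripta Math.\ \textbf{114} (2004), 281--304.
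\bibitem{MZ23}
F. Meng and Z. Zhuang. MMP for locally stable families and wall crossing for moduli of stable pairs. arXiv:2311.01319.
\bibitem{MN18}
M. Musta\c{t}\u{a} and Y. Nakamura. A boundedness conjecture for minimal log discrepancies on a fixed germ. Contemp.\ Math.\ \textbf{712} (2018), 287--306.
\bibitem{OX12}
Y. Odaka and C. Xu. Log-canonical models of singular pairs and its applications. Math.\ Res.\ Lett.\ \textbf{19} (2012), 325--334.
\end{thebibliography}

\end{document}
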